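\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathbb{H}}
\newcommand\eps{\varepsilon}
\newcommand\Exp{\operatorname{Exp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sharp Sobolev inequalities on symmetric spaces]{Sharp Sobolev Inequalities on Symmetric Spaces of Noncompact Type and Optimal Eigenvalue Bounds for Schr\"odinger Operators with Complex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the shifted Laplacian on real hyperbolic space or, more generally, on a symmetric space of noncompact type of any rank. We determine, up to constants, the norm of $(L-\alpha)^{-1}$ from $L^p$ to $L^q$ for every $\alpha\in\CC\setminus[0,\infty)$ and every pair $(p,q)$ for which all these norms are finite. This includes the endpoint pairs, where an exact power of a logarithm appears. We also prove the sharp Stein--Tomas theorem for the spectral measure in all ranks, and we find the rate at which the constant on $\HH^n$ blows up as the exponents approach $2$. As an application, we find the order of the smallest Lebesgue norm of a complex potential that produces a prescribed eigenvalue off the spectrum.
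\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of noncompact type and dimension $n\ge2$, and let $\Delta\ge0$ be its Laplacian. The spectrum of $\Delta$ is $[|\rho|^2,\infty)$, where $\rho$ is the half sum of the positive roots. The basic example is real hyperbolic space $\HH^n$, where $|\rho|=(n-1)/2$. We put $L=\Delta-|\rho|^2$ and ask for the size of
\[
\|(L-\alpha)^{-1}\|_{p\to q}=\|(L-\alpha)^{-1}\|_{L^p(X)\to L^q(X)},\qquad \alpha\in\CC\setminus[0,\infty).
\]

On $\RR^n$, bounds that are uniform up to the spectrum are due to Kenig--Ruiz--Sogge \cite{KRS} and Guti\'errez \cite{Gu}. Kwon--Lee \cite{KL} found the sharp dependence on $\alpha$ for most other exponents.

On $\HH^n$, Huang--Sogge \cite{HS} proved the analogue of the estimates in \cite{KRS}. Chen \cite{Ch}, using the spectral measure bounds of Chen--Hassell \cite{CH}, discovered that uniform estimates persist for exponents arbitrarily close to $2$. For $n\geq3$ he proved
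\begin{equation}\label{eq:chen}
\|(L-\alpha)^{-1}\|_{p\to p'}\le C_p|\alpha|^{1/2-1/p},\qquad \frac{2(n+1)}{n+3}\le p<2 .
\end{equation}
Germain--L\'eger \cite{GL} lowered the exponent to $\frac{n-1}{2}(\frac1p-\frac12)-\frac12$ for $\Re\alpha>1$, and gave upper bounds in four regions off the line of duality. Bhowmik--Dewan \cite{BD} extended \eqref{eq:chen} to Damek--Ricci spaces, and so to rank one. They posed the corresponding restriction theorem in higher rank as an open problem. In higher rank, boundedness for fixed $\alpha$ is classical (see \cite{CGM}), but we know of no earlier sharp high energy bound for these norms.

In this paper we determine the order of the norm. Write
\[
\alpha=z^2,\qquad z=\lambda+i\mu,\quad \mu>0,\qquad \Lambda=1+|z|,\qquad N=\frac{1+|z|}{1+\mu}.
\]
Set $a=1/p$, $b=1/q$, $\kappa=(n-1)/2$ and
\[
\sigma_1=1-(\kappa+1)(a-b),\qquad \sigma_2=nb-\kappa,\qquad \sigma_3=n(1-a)-\kappa .
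\]
Let $\sigma=\sigma(a,b)$ be the largest of these three numbers, and let $\sigma_+=\max(\sigma,0)$. We call $(p,q)$
\begin{itemize}
\item \emph{admissible} if $1\le p\le2\le q\le\infty$ and either $a-b<2/n$, or $a-b=2/n$ with $p>1$ and $q<\infty$;
\item \emph{critical} if $\sigma=\max(\sigma_2,\sigma_3)=0$, that is, if $a-b\ge\frac2{n+1}$ and either $q=\frac{2n}{n-1}$ or $p=\frac{2n}{n+1}$.
\end{itemize}
Let $\nu$ be the rank of $X$ plus twice the number of indivisible positive roots. Thus $\nu=3$ in rank one and $\nu\ge6$ otherwise. Put
\[
\Theta(z)=\Big(1+\frac{\min(1,|z|)^{\nu-3}}{\mu}\Big)^{1/2}.
\]

\begin{theorem}\label{thm:main}
The resolvent $(L-\alpha)^{-1}$ is bounded from $L^p(X)$ to $L^q(X)$ for every $\alpha\in\CC\setminus[0,\infty)$ if and only if $(p,q)$ is admissible. If $(p,q)\ne(2,2)$ is admissible, then for all such $\alpha$
\[
\|(L-\alpha)^{-1}\|_{p\to q}\approx\Lambda^{n(a-b)-2}\times
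\begin{cases}
N^{\sigma_+}, & p<2<q,\ (p,q)\text{ not critical},\\
\big(\log(1+N)\big)^{\frac{n-1}{2n}}, & (p,q)\text{ critical},\\
N^{\sigma}\,\Theta(z), & p=2\text{ or }q=2 .
\end{cases}
\]
The constants in the upper and lower bounds depend only on $X$, $p$ and $q$.
\end{theorem}

For $p=q=2$ the norm is of course $1/\operatorname{dist}(\alpha,[0,\infty))$. On the line of duality the theorem reads as follows.

\begin{corollary}\label{cor:dual}
Let $\eps=1/p-1/2$. For all $\alpha\in\CC\setminus[0,\infty)$,
\[
\|(L-\alpha)^{-1}\|_{p\to p'}\approx
\begin{cases}
(1+|\alpha|)^{\kappa\eps-1/2}(1+\mu)^{(n+1)\eps-1}, & \frac{2(n+1)}{n+3}\le p<2,\\[2pt]
(1+|\alpha|)^{n\eps-1}, & \frac{2n}{n+2}\le p\le\frac{2(n+1)}{n+3},\ p>1 .
\end{cases}
\]
\end{corollary}

The exponent $\sigma_+$ is the one in the Euclidean formula $|z|^{n(a-b)-2}(|z|/\mu)^{\sigma_+}$ of \cite{KL}. So for $p<2<q$ the curvature acts as one unit of absorption, and the rank plays no role. The critical pairs are excluded from the sharp estimates of \cite{KL}, which has only weak type or restricted weak type bounds there.

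On $\HH^n$ the uniform upper bound on the line of duality is that of \cite{GL}. Theorem \ref{thm:main} shows that this bound is optimal, as are (up to duality) the exponents in regions I, III and IV of \cite[Theorem 1.2]{GL}. It improves the exponent in their region II, and it adds the boundary cases and the exact dependence on $\mu$.

The proof also answers the question of \cite{BD}. Let $dE(s)$ be the density of the spectral measure of $P=\sqrt L$, and let $\delta(p)=\max(\kappa\eps,\,n\eps-1/2)$ with $\eps=1/p-1/2$.

\begin{theorem}\label{thm:restriction}
For $1\le p<2$,
\[
\|dE(s)\|_{p\to p'}\approx
\begin{cases} s^{\nu-1}, & 0<s\le1,\\ s^{2\delta(p)}, & s\ge1.\end{cases}
\]
\end{theorem}

In rank one this is contained in \cite{CH,GL,BD}. For the different problem of joint spectral projectors on compact quotients, see \cite{HHH}.

It is remarked in \cite{Ch} that $C_p$ in \eqref{eq:chen} blows up as $p\to2$. We find the rate. For the spectral measure at high energies, the rate was found in \cite{GL}.

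\begin{theorem}\label{thm:constant}
Let $X=\HH^n$, $\frac{2(n+1)}{n+3}\le p<2$, $\eps=1/p-1/2$ and $0<\mu\le1$. With constants depending only on $n$,
\[
\|(L-\alpha)^{-1}\|_{p\to p'}\approx\frac{\Lambda^{(n-1)\eps}}{(\eps+\mu)(\eps+|z|)} .
\]
\end{theorem}

We turn to Schr\"odinger operators $L+V$ with complex $V\in L^{\gamma+n/2}$. Eigenvalue bounds on $\RR^n$ were proved by Frank \cite{F1,F3} and Frank--Simon \cite{FS}, and B\"ogli--Cuenin \cite{BC} showed that the long range bound is sharp. See \cite{Cu} for compact manifolds. On $\HH^n$, Chen \cite{Ch} bounded $|\alpha|^{\min(\gamma,1/2)}$ by $C\int|V|^{\gamma+n/2}$ for every eigenvalue $\alpha$, and \cite{BD} has the same bound on Damek--Ricci spaces. The optimal statement is the following.

\begin{theorem}\label{thm:eigen}
Let $\gamma>0$, or let $\gamma=0$ and $n\ge3$. For $\alpha\in\CC$, with $\mu=|\Im\sqrt\alpha|$, put
\[
\mathcal M(\alpha)=\begin{cases}(1+|\alpha|)^{\gamma}, & \gamma\le1/2,\\
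(1+|\alpha|)^{\gamma/2+1/4}(1+\mu)^{\gamma-1/2}, & \gamma\ge1/2 .\end{cases}
\]
Every eigenvalue $\alpha$ of $L+V$ satisfies $\mathcal M(\alpha)\le C\int_X|V|^{\gamma+n/2}$. Conversely, every $\alpha\in\CC\setminus[0,\infty)$ is an eigenvalue of $L+V$ for some bounded, compactly supported $V$ with $\int_X|V|^{\gamma+n/2}\le C\mathcal M(\alpha)$. Here $C$ depends only on $X$ and $\gamma$.
\end{theorem}

Three questions are not treated here. If $p>2$ or $q<2$, the resolvent is unbounded in a parabolic neighbourhood of the spectrum, and we do not determine its norm outside that neighbourhood. On $\RR^n$ this is tied to the Bochner--Riesz problem \cite{KL,HeS}. We prove Theorem \ref{thm:constant} only on $\HH^n$. Finally, we do not claim that Theorem \ref{thm:eigen} is sharp for embedded eigenvalues.

As in \cite{BSSY,GL}, we decompose the resolvent dyadically in the time variable of the wave group. Earlier proofs in rank one use sharp asymptotics of spherical functions. We avoid them by combining two cruder tools. The Hadamard parametrix, in the form used by Anker--Zhang \cite{AZ}, handles times up to a small power of $\lambda$. For longer times, the smoothness of the spectral measure is enough. At the critical pairs we show that different dyadic pieces are almost disjointly supported.

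Section \ref{sec:kernel} estimates the kernels of the dyadic pieces. Sections \ref{sec:away} and \ref{sec:near} prove the upper bounds in Theorems \ref{thm:main} and \ref{thm:restriction}, and Section \ref{sec:sharp} proves the lower bounds. Sections \ref{sec:two} and \ref{sec:eigen} prove Theorems \ref{thm:constant} and \ref{thm:eigen}. The parametrix is constructed in the appendix.

\section{Resolvent and spectral measure on symmetric spaces}\label{sec:kernel}

We write $R(z)=(L-z^2)^{-1}$ and $A=\Lambda^{n(a-b)-2}$. By complex conjugation we may assume $\lambda\ge0$. Functions of $P$ have symmetric kernels, so their norms for $(p,q)$ and $(q',p')$ agree. This duality fixes $\sigma_1$ and exchanges $\sigma_2$ and $\sigma_3$.

We call $(a,b)=(1,0)$ the \emph{corner} of the square $0\le b\le\frac12\le a\le1$. The sides $a=\frac12$ and $b=\frac12$ are its \emph{inner edges}. A point with $p<2<q$ lies on a segment from the corner to an inner edge, and gives positive weight to the corner. All three $\sigma_i$ equal $-\kappa$ at the corner, so \emph{$\sigma$ is affine on each such segment}.

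Let $o=eK$ and $|x|=d(x,o)$. We identify an invariant operator with the $K$-invariant function $\operatorname{Ker}(x,o)$. The following facts are standard; see \cite[Chapter IV]{Hel} and \cite[Section 2]{AZ}. For real $\xi$, the spherical functions satisfy $|\partial_\xi^\beta\varphi_\xi(x)|\le|x|^{|\beta|}\varphi_0(x)$, and
\begin{equation}\label{eq:phi0}
\varphi_0(x)\lesssim e^{-c|x|},\qquad \int_{|x|\le r}\varphi_0^2\lesssim(1+r)^C .
\end{equation}
The Plancherel density is $O((1+|\xi|)^{n-\operatorname{rank}X})$. It equals $\prod\langle\beta,\xi\rangle^2$, the product being over the indivisible positive roots, times a positive smooth function whose derivatives are all $O((1+|\xi|)^n)$. The inversion formula in polar coordinates therefore shows that the kernel $e(s,x)$ of $dE(s)$ satisfies
\begin{equation}\label{eq:density}
e(s,x)=s^{\nu-1}h(s,x),\qquad |\partial_s^kh(s,x)|\le C_k(1+s)^n(1+|x|)^k\varphi_0(x),
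\end{equation}
with $h(s,o)>0$ for $s\geq0$, and
\begin{equation}\label{eq:diag}
|e(s,x)|\le e(s,o)\lesssim(1+s)^{n-1}.
\end{equation}

We use the Kunze--Stein phenomenon in the following well-known form.

\begin{lemma}\label{lem:KS}
If $k$ is $K$-invariant and $|k(x)|\le(1+|x|)\varphi_0(x)$, then convolution with $k$ has norm $O(1)$ from $L^p$ to $L^q$ whenever $p<2<q$.
\end{lemma}

\begin{proof}
Let $k_j$ be the restriction of $k$ to $j\le|x|<j+1$. By Herz's criterion \cite{Herz}, its norm on $L^2$ is at most $\int|k_j|\varphi_0$. Its norms from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$ equal $\|k_j\|_2$. By \eqref{eq:phi0} and interpolation, its norm is thus $O((1+j)^C)$ on the inner edges. At the corner it is $O(e^{-cj})$. Interpolate and sum over $j$.
\end{proof}

Sogge's theorem \cite{So} gives
\[
\|1_{[k,k+1]}(P)\|_{2\to q}\lesssim(1+k)^{\kappa-nb},\qquad q\ge q_c:=\frac{2(n+1)}{n-1},\quad k\ge0 .
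\]
It is stated for compact manifolds, but it is local. Indeed, $\sqrt\Delta-P$ is bounded, so it suffices to treat $\phi(\sqrt\Delta-k)+\phi(\sqrt\Delta+k)$, with $\phi>0$ even and Schwartz and $\hat\phi$ supported in $(-1,1)$. By finite propagation speed, this operator can be estimated on each unit ball inside one fixed compact manifold. By orthogonality, if $\lambda\ge1$, $T\ge1/\lambda$ and $|m(s)|\le(1+T|s-\lambda|)^{-n-2}$, then
\begin{equation}\label{eq:cluster}
\|m(P)\|_{2\to q}=\|m(P)\|_{q'\to2}\lesssim(1+1/T)^{1/2}\lambda^{\kappa-nb},\qquad q\ge q_c .
\end{equation}

We now decompose the resolvent. Let $\lambda_1=\max(\lambda,1)$ and suppose $\mu\le\lambda_1$. Fix $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Put $\psi(t)=\eta(t)-\eta(2t)$ and $T_j=2^j/\lambda_1$. For $j\ge1$ define
\[
m_0(s)=\int_0^\infty\eta(\lambda_1t)e^{izt}\frac{\sin ts}{s}\,dt,\qquad
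m_j(s)=\int_0^\infty\psi(t/T_j)e^{izt}\frac{\sin ts}{s}\,dt .
\]
Then $R(z)=\sum_{j\ge0}S_j$, where $S_j=m_j(P)$. The kernel $k_j$ of $S_j$ is supported in $|x|\le2T_j$. For $s\ge0$, $j\geq1$ and every $M$,
\begin{equation}\label{eq:mult}
|m_0(s)|\lesssim\frac1{\lambda_1^2+s^2},\qquad
|m_j(s)|\lesssim\frac{T_j^2}{1+\lambda T_j}\,\frac{e^{-\mu T_j/4}}{(1+T_j|s-\lambda|)^{M}} .
\end{equation}
The first bound is trivial for $s\le\lambda_1$, and one integration by parts gives it otherwise. For the second, write
\[
m_j(s)=\frac{T_j}{2is}\big[\Psi(T_j(\lambda+s))-\Psi(T_j(\lambda-s))\big],
\]
where $\Psi$ has Schwartz seminorms $O(e^{-\mu T_j/4})$. This gives the bound at once if $s\ge\lambda/2+1/T_j$, and by the mean value theorem otherwise.

Write $x=\Exp Y$ with $Y\in T_oX$, and let $J(Y)$ be the Jacobian of $\Exp$. Then $J$ is smooth and $J(Y)\gtrsim e^{c|Y|}$. Let $\chi_+^\beta(t)=t_+^\beta/\Gamma(\beta+1)$, continued analytically in $\beta$. The next lemma is proved in the appendix.

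\begin{lemma}\label{lem:hadamard}
For each $m$ there are a number $C_m>0$ and bounded smooth functions $u_0,\dots,u_{k_0}$, with $u_0$ a positive constant depending only on $n$, such that for $t>0$ the kernel of $\sin(tP)/P$ is
\[
J(Y)^{-1/2}\sum_{k=0}^{k_0}u_k(Y)\,\chi_+^{k-\kappa}(t^2-|Y|^2)+\mathcal E(t,Y),
\]
where $|\partial_t^i\mathcal E|\lesssim(1+t)^{C_m}$ for $i\le m$, uniformly in $Y$.
\end{lemma}

We also need an elementary expansion. For $\tau\ge1$, bounded $t_0$, and $g$ in a bounded subset of $C_c^\infty(\RR)$,
\begin{equation}\label{eq:osc}
\int\chi_+^\beta(t-t_0)e^{i\tau t}g(t)\,dt=(-i\tau)^{-\beta-1}e^{i\tau t_0}g(t_0)+O(\tau^{-\beta-2}).
\end{equation}
The integral decays faster than any power of $\tau$ if $t_0$ keeps a fixed distance from the support of $g$.

\begin{proposition}\label{prop:kernel}
Let $\lambda\ge1$, $\mu\le\lambda$, $j\ge1$ and $r=|Y|$. Fix $M$ and put $w_j=(1+(1+\mu)T_j)^{-M}$. There is a constant $c_*\ne0$, depending only on $n$, such that
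\begin{equation}\label{eq:asym}
k_j(\Exp Y)=c_*\lambda^{\kappa-1}r^{-\kappa}J(Y)^{-1/2}e^{izr}\psi(r/T_j)+O\big(\lambda^{n-2}2^{-j(\kappa+1)}w_j\big).
\end{equation}
In particular $|k_j|\lesssim\lambda^{n-2}2^{-j\kappa}w_j$. Moreover, $|k_j|\lesssim\lambda^{n-2}2^{-jn}$ for $r\le T_j/4$.
\end{proposition}

\begin{proof}
Write $T=T_j$. Call a term \emph{negligible} if it is $O(\lambda^{n-2}2^{-j(n+M)}e^{-\mu T/4})$. Since $1+T\le2^{j+1}$, such terms are acceptable in all the assertions. Apply Lemma \ref{lem:hadamard} with $m=n+M+1$, and set $\theta=1/(C_m+m+1)$.

\emph{Case 1: $T\le\lambda^\theta$.} Here $(1+T)^{1/\theta}\lesssim2^j$. Integrating by parts $m$ times against $e^{i\lambda t}$ bounds the contribution of $\mathcal E$ by $C2^{-jm}(1+T)^{1/\theta}e^{-\mu T/4}$. This is negligible.

After rescaling $t$, the $k$-th term of the parametrix contributes
\[
u_kJ^{-1/2}\,T^{2k+2-n}\int_0^\infty\chi_+^{k-\kappa}(t-r/T)\,e^{i2^jt}g(t)\,dt,\qquad g(t)=\psi(t)e^{-\mu Tt}(t+r/T)^{k-\kappa}.
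\]
This vanishes if $r>2T$. Otherwise all derivatives of $g$ are $O(e^{-\mu T/4})$. We also have $T^{2-n}=\lambda^{n-2}2^{-j(n-2)}$ and $T\le2^j$. If $r\le T/4$, the integral decays rapidly in $2^j$, so the term is negligible.

If $T/4\le r\le2T$, apply \eqref{eq:osc}. The leading part for $k=0$ is the main term of \eqref{eq:asym}, with $c_*=u_02^{-\kappa}(-i)^{\kappa-1}$. Everything else is
\[
O\big(\lambda^{n-2}2^{-j(\kappa+1)}(1+T)^{2k_0}J^{-1/2}e^{-\mu T/4}\big),
\]
which suffices because $J^{-1/2}\lesssim e^{-cT}$.

\emph{Case 2: $T>\lambda^\theta$.} Now $\lambda$ and $2^j$ are bounded by fixed powers of $T$. So a term is negligible if it is $O(T^{-k}e^{-\mu T/4})$ for every $k$. The main term of \eqref{eq:asym} has this property, again because $J^{-1/2}\lesssim e^{-cT}$ on its support. We show that $k_j(x)=\int m_j(s)e(s,x)\,ds$ has it too.

Take $\eta_1\in C_c^\infty((0,\infty))$ equal to $1$ on $[1/2,2]$. The part of the integral with the factor $1-\eta_1(s/\lambda)$ is negligible by \eqref{eq:diag} and \eqref{eq:mult}. The other part is
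\[
\int_0^\infty\psi(t/T)e^{izt}\int\sin(ts)\,\eta_1(s/\lambda)s^{\nu-2}h(s,x)\,ds\,dt .
\]
Integrate by parts $k$ times in $s$. Since $(1+|x|)^k\varphi_0(x)$ is bounded, \eqref{eq:density} gives the bound $C_kT^{1-k}\lambda^{n+\nu}e^{-\mu T/2}$. The power of $\lambda$ does not depend on $k$, so this part is negligible as well.
\end{proof}

\section{Sobolev estimates away from the spectrum}\label{sec:away}

\begin{lemma}\label{lem:elliptic}
If $(p,q)$ is admissible and $|m(s)|\le(\Lambda^2+s^2)^{-1}$, then $\|m(P)\|_{p\to q}\lesssim A$.
\end{lemma}

\begin{proof}
Write $2=t_1+t_2$ with $t_1\ge n(a-\frac12)$ and $t_2\ge n(\frac12-b)$, both inequalities being strict unless $a-b=2/n$. We claim that
\[
\|(\Lambda^2+L)^{-t_2/2}\|_{2\to q}\lesssim\Lambda^{n(1/2-b)-t_2}.
\]
For $q<\infty$ this follows from the Sobolev embedding $H^{n(1/2-b)}\subset L^q$ and the spectral theorem. For $q=\infty$ we have $t_2>n/2$. The square of the norm is then $\int(\Lambda^2+s^2)^{-t_2}e(s,o)\,ds$, and \eqref{eq:diag} applies. The dual bound holds for $t_1$. Now factor $m(P)$ as $(\Lambda^2+L)^{-t_2/2}B(\Lambda^2+L)^{-t_1/2}$ with $\|B\|_{2\to2}\le1$.
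\end{proof}

If $\mu\ge\max(\lambda,1)$, then $|s^2-z^2|\gtrsim\Lambda^2+s^2$ and $N\approx\Theta\approx1$. So the lemma gives the upper bound of Theorem \ref{thm:main} in this region. By \eqref{eq:mult}, it also gives $\|S_0\|_{p\to q}\lesssim A$ whenever $\mu\le\lambda_1$.

\section{Sobolev estimates near the spectrum}\label{sec:near}

We begin with low energies. For any fixed $c_1\ge2$,
\begin{equation}\label{eq:theta}
\int_0^{2c_1}\frac{s^{\nu-1}\,ds}{|s^2-z^2|^2}\approx\Theta(z)^2,\qquad|z|\le c_1 .
\end{equation}
Indeed, $|s+z|\approx s+|z|$, so the range $s\le2|z|$ contributes $\approx|z|^{\nu-3}/\mu$. The remaining range contributes $\approx\int_{2|z|}^{2c_1}s^{\nu-5}ds$. This is $O(1/\mu)$ if $\nu=3$. If $\nu\ge6$, it is $O(1)$, and is $\approx1$ for $|z|\le1$.

\begin{proposition}\label{prop:low}
The upper bound of Theorem \ref{thm:main} holds for $\lambda,\mu\le1$.
\end{proposition}

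\begin{proof}
Lemma \ref{lem:elliptic} covers $(1-\eta(P/2))R(z)$. Suppose first that $p<2<q$. Let $g_x$ be the odd extension of $\eta(s/2)s^{\nu-2}h(s,x)$ from $s\geq0$ to $\RR$. The kernel of $\eta(P/2)R(z)$ is
\[
\int_0^\infty\frac{s\,g_x(s)}{s^2-z^2}\,ds=\frac12\int_\RR\frac{g_x(s)}{s-z}\,ds .
\]
Since $\nu\ge3$, the function $g_x$ is Lipschitz with constant $O((1+|x|)\varphi_0(x))$, and it is supported in $[-4,4]$. Its Cauchy integral obeys the same bound uniformly in $z$, and Lemma \ref{lem:KS} applies.

By duality, the only other case is $p<q=2$. Lemma \ref{lem:KS} and \eqref{eq:density} give
\begin{equation}\label{eq:lowST}
\|dE(s)\|_{p\to p'}\lesssim s^{\nu-1},\qquad s\le4 .
\end{equation}
Hence $\|\eta(P/2)R(z)f\|_2\lesssim\Theta(z)\|f\|_p$ by \eqref{eq:theta}.
\end{proof}

For the rest of this section, $\lambda\ge1$ and $\mu\le\lambda$. Then $\Lambda\approx\lambda$ and $(1+\mu)T_j\approx2^j/N$.

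\begin{lemma}\label{lem:dyadic}
For $j\ge1$ and every $M$,
\begin{align}
\|S_j\|_{p\to q}&\lesssim A\,2^{j\sigma}(1+T_j)e^{-\mu T_j/4}&&\text{on the inner edges},\label{eq:edge}\\
\|S_j\|_{p\to q}&\lesssim A\,2^{j\sigma}(1+2^j/N)^{-M}&&\text{for }1\le p<2<q\le\infty.\label{eq:inner}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:edge} we may take $p=2$. If $q=2$, then $\sigma=1$ and the bound is immediate from \eqref{eq:mult}. If $q\ge q_c$, then $\sigma=1/2$, and \eqref{eq:cluster} and \eqref{eq:mult} give the bound
\[
\frac{T_j}{\lambda}(1+1/T_j)^{1/2}\lambda^{\kappa-nb}e^{-\mu T_j/4}\approx A\,2^{j/2}(1+T_j)^{1/2}e^{-\mu T_j/4}.
\]
For $2\le q\le q_c$ we have $\sigma=\sigma_1$, and we interpolate. At the corner, \eqref{eq:inner} is part of Proposition \ref{prop:kernel}. Interpolating this with \eqref{eq:edge} proves \eqref{eq:inner} in general, because $\sigma$ is affine on segments from the corner and $M$ is arbitrary.
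\end{proof}

The next lemma says that $S_lf$ cannot concentrate on balls much smaller than $T_l$.

\begin{lemma}\label{lem:local}
Suppose $\sigma=\sigma_2=0$. If $1\le k\le l$, $T_l\le1$ and $B$ is a ball of radius $T_k$, then
\[
\|1_BS_l\|_{p\to q}\lesssim A\,2^{-(l-k)/q}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=\lambda+i/T_l$ and decompose $R(\zeta)$ as in Section \ref{sec:kernel}. By \eqref{eq:mult}, the pieces with $j\le k+2$ have total norm $O(T_k/\lambda)$ on $L^2$. If $j\ge k+3$, any two points of $B$ are within distance $T_j/4$. The last assertion of Proposition \ref{prop:kernel} then bounds the $j$-th piece on $L^2(B)$ by $C|B|\lambda^{n-2}2^{-jn}\lesssim\lambda^{-2}2^{(k-j)n}$. Therefore $\|1_BR(\zeta)1_B\|_{2\to2}\lesssim T_k/\lambda$. Since $R(\zeta)R(\zeta)^*=\frac{T_l}{2\lambda}\Im R(\zeta)$, we get
\[
\|1_BR(\zeta)\|_{2\to2}\lesssim(T_kT_l)^{1/2}/\lambda .
\]

Write $S_l=R(\zeta)m(P)$ with $m(s)=(s^2-\zeta^2)m_l(s)$. By \eqref{eq:mult}, $|m(s)|\lesssim(1+T_l|s-\lambda|)^{-n-2}$. The condition $\sigma_2\ge\sigma_1$ means $1-a\le\frac{n-1}{n+1}b$. So the segment from the corner through $(a,b)$ ends at a point $(1/p_0,1/2)$ with $p_0'\ge q_c$. By \eqref{eq:cluster},
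\[
\|1_BS_l\|_{p_0\to2}\lesssim\frac{(T_kT_l)^{1/2}}{\lambda}\,T_l^{-1/2}\lambda^{n(1/p_0-1/2)-1/2}=\lambda^{n(1/p_0-1/2)-2}\,2^{k/2}.
\]
Interpolate this, with weight $2b$, against $\|S_l\|_{1\to\infty}\lesssim\lambda^{n-2}2^{-l\kappa}$. As $b=\kappa/n$, we have $\kappa(1-2b)=b$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:high}
The upper bound of Theorem \ref{thm:main} holds for $\lambda\ge1$, $\mu\le\lambda$ and $p<2<q$.
\end{proposition}

\begin{proof}
We have already bounded $S_0$. If $\sigma\ne0$, it suffices to sum \eqref{eq:inner}. Two cases remain.

\emph{Case 1: $\sigma_1=0$ and $\sigma_2,\sigma_3<0$.} These points form an open segment in the interior of the square, and $A$ is constant on it. We use Bourgain's summation argument \cite{Bo}. Apply \eqref{eq:inner} at $(a\pm\theta,b\mp\theta)$ for a small $\theta>0$. For sets $E,F$ of finite measure this gives
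\[
|\langle S_j1_E,1_F\rangle|\lesssim A|E|^a|F|^{1-b}\min_\pm\big(\lambda^{2n}|E||F|2^{-j(n+1)}\big)^{\pm\theta}.
\]
The minima have bounded sum over $j$. So $\sum_{j\ge1}S_j$ is of restricted weak type, with constant $O(A)$, at every point of the segment. Since $p<q$, the Marcinkiewicz theorem along the segment gives the strong type bound.

\emph{Case 2: $(p,q)$ is critical.} By duality we may assume $\sigma_2=0$, so that $1/q=\frac{n-1}{2n}$. Let $j_0$ be the number of $j\ge1$ with $(1+\mu)T_j\le1$. Then $j_0\lesssim\log(1+N)$. By \eqref{eq:inner}, the terms with $j>j_0$ contribute $O(A)$.

Let $\|f\|_p=1$. Put $v_j=|S_jf|/A$ for $1\le j\le j_0$, and $v_j=0$ for all other integers $j$. Given $1\le k\le l\le j_0$, cover $X$ by balls $B$ of radius $T_k$ whose triples $3B$ have bounded overlap. On $B$, the function $S_kf$ depends only on the values of $f$ in $3B$. By H\"older's inequality, \eqref{eq:inner} and Lemma \ref{lem:local},
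\begin{align*}
\int\min(v_k,v_l)^q&\le\sum_B\|v_k\|_{L^q(B)}^p\|v_l\|_{L^q(B)}^{q-p}\\
&\lesssim2^{-(l-k)(1-p/q)}\sum_B\|f\|_{L^p(3B)}^p\lesssim2^{-(l-k)(1-p/q)} .
\end{align*}
At each point of $X$, choose an index $j_*$ at which $v_j$ is largest. Then
\[
\sum_jv_j=\sum_{m\in\mathbb Z}\min(v_{j_*},v_{j_*+m})\le\sum_{m\in\mathbb Z}\Big(\sum_j\min(v_j,v_{j+m})^q\Big)^{1/q}.
\]
Taking $L^q$ norms and using $p<q$, we obtain
\[
\Big\|\sum_jv_j\Big\|_q\lesssim\sum_{m\in\mathbb Z}\big(j_0\,2^{-|m|(1-p/q)}\big)^{1/q}\lesssim j_0^{1/q}.\qedhere
\]
\end{proof}

The definitions give the identities
\begin{equation}\label{eq:identities}
\sigma_+(a,1-a)=2\sigma(a,\tfrac12)-1,\qquad\delta(p)=n(a-\tfrac12)-1+\sigma(a,\tfrac12).
\end{equation}
For $\frac{2(n+1)}{n+3}\le p<2$, Proposition \ref{prop:high} and Stone's formula $dE(s)=\frac{2s}\pi\Im R(s+i0)$ therefore yield
\begin{equation}\label{eq:highST}
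\|dE(s)\|_{p\to p'}\lesssim s^{2\delta(p)},\qquad s\ge1 .
\end{equation}
Interpolation with \eqref{eq:diag} extends this to $1\le p<2$. Together with \eqref{eq:lowST}, this is the upper bound of Theorem \ref{thm:restriction}.

\begin{proposition}\label{prop:edge}
The upper bound of Theorem \ref{thm:main} holds for $\lambda\ge1$ and $\mu\le\lambda$ when $p=2$ or $q=2$.
\end{proposition}

\begin{proof}
By duality, let $p<q=2$, so that $\sigma\ge1/2$. If $\mu\ge1$, summing \eqref{eq:edge} gives $O(AN^\sigma)$. Suppose $\mu\le1$. Lemma \ref{lem:elliptic} covers the part $s\ge2\Lambda$ of the multiplier. By \eqref{eq:lowST} and \eqref{eq:highST}, the squared norm of the rest is at most
\[
C\lambda^{2\delta(p)}\int_0^\infty\frac{ds}{|s^2-z^2|^2}\lesssim\frac{\lambda^{2\delta(p)-2}}{\mu}.
\]
By \eqref{eq:identities}, this is comparable to $(AN^\sigma\Theta)^2$.
\end{proof}

\section{Sharpness of the Sobolev estimates}\label{sec:sharp}

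Testing the inequality
\begin{equation}\label{eq:test}
\|u\|_q\le\|R(z)\|_{p\to q}\|(L-z^2)u\|_p,\qquad u\in C_c^\infty(X),
\end{equation}
on $u(\Exp Y)=v(\Lambda Y)$, for a fixed bump function $v$, gives
\begin{equation}\label{eq:trivial}
\|R(z)\|_{p\to q}\gtrsim A .
\end{equation}
For large $N$ we use a point source and a Knapp example, as in the Euclidean case.

\begin{proposition}\label{prop:lower}
There is $N_0\geq2$ such that, for $N\ge N_0$ and $1\le p\le2\le q\le\infty$,
\[
\|\Im R(z)\|_{p\to q}\gtrsim AN^{\sigma_+}.
\]
If $\sigma_2=0$ or $\sigma_3=0$, the norm is also $\gtrsim A(\log N)^{\frac{n-1}{2n}}$.
\end{proposition}

\begin{proof}
For $N\geq2$ we have $\lambda\ge\max(1,\mu)$. Put $D=1/\max(1,\mu)$, so that $\lambda D\approx N$. Sum \eqref{eq:asym} over the $j$ with $2T_j\ge r$. For $2/\lambda<r\le D$, this shows that the kernel of $R(z)$ is
\[
c_*\lambda^{\kappa-1}r^{-\kappa}\big(J^{-1/2}e^{izr}+O((\lambda r)^{-1})\big),
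\]
where $J^{-1/2}e^{-\mu r}\approx1$. Let $\theta_0=\pi/2-\arg c_*$, and let $[t]$ be the distance from $t$ to $2\pi\mathbb Z$. With $r=d(x,y)$ and a large constant $C_0$, we obtain
\begin{equation}\label{eq:positive}
\operatorname{Ker}\big(\Im R(z)\big)(x,y)\gtrsim\lambda^{\kappa-1}r^{-\kappa}\qquad\text{if }C_0/\lambda\le r\le D\text{ and }[\lambda r-\theta_0]\le1 .
\end{equation}

First let $f$ be the indicator function of the ball $|y|\le1/(2\lambda)$. Then $\Im R(z)f(x)\gtrsim\lambda^{\kappa-1-n}|x|^{-\kappa}$ on the shells where $2C_0/\lambda\le|x|\le D/2$ and $[\lambda|x|-\theta_0]\le1/2$. Hence, for $N_0$ large,
\[
\|\Im R(z)\|_{p\to q}\gtrsim A\Big(\int_{2C_0}^{\lambda D/2}t^{n-1-\kappa q}\,dt\Big)^{1/q},
\]
with the usual modification if $q=\infty$. This is $\gtrsim A\max(1,N^{\sigma_2})$, and it is $\gtrsim A(\log N)^{1/q}$ if $\sigma_2=0$. Duality gives the corresponding bounds for $\sigma_3$.

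Next take Fermi coordinates $(t,v)$ along a geodesic. For $D/4\le t'-t\le D$, the distance from $(t,v)$ to $(t',v')$ has a critical point at $v=v'=0$. Its Hessian in $(v,v')$ is $O(1/D)$ for $|v|,|v'|\ll D$. So this distance is within $1/(2\lambda)$ of $t'-t$ when $|v|,|v'|\le w:=c(D/\lambda)^{1/2}$ and $c$ is small. Thus \eqref{eq:positive} applies to every pair of points taken from
\begin{align*}
E&=\{0\le t\le D/8,\ [\lambda t]\le1/4,\ |v|\le w\},\\
F&=\{D/2\le t\le5D/8,\ [\lambda t-\theta_0]\le1/4,\ |v|\le w\}.
\end{align*}
Both sets have measure $\approx Dw^{n-1}\approx\lambda^{-n}N^{\kappa+1}$. Therefore
\[
\|\Im R(z)\|_{p\to q}\gtrsim\lambda^{\kappa-1}D^{-\kappa}|E|^{1-a}|F|^b\approx AN^{\sigma_1}.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{thm:main} and \ref{thm:restriction}]
Let $p<2<q$. Since $\|\Im R\|_{p\to q}\le\|R\|_{p\to q}$, the lower bound follows from Proposition \ref{prop:lower} if $N\ge N_0$, and from \eqref{eq:trivial} otherwise.

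Let $p<q=2$. If $N\ge N_0$, then Proposition \ref{prop:lower} and \eqref{eq:identities} give
\[
\|R(z)\|_{p\to2}^2=\frac{\|\Im R(z)\|_{p\to p'}}{2\lambda\mu}\gtrsim\frac{A^2\Lambda^2N^{2\sigma-1}}{\lambda\mu}\approx A^2N^{2\sigma}\,\frac{1+\mu}{\mu},
\]
where $A$ and $\sigma$ refer to $(p,2)$. This is the required bound. If $N\le N_0$ and $\mu\ge1$, use \eqref{eq:trivial}.

If $N\le N_0$ and $\mu\le1$, then $|z|\le2N_0$. Fix a $K$-invariant bump function $f\ge0$ of integral $1$, with support so small that its spherical transform has modulus at least $1/2$ for $|\xi|\le4N_0$. Then
\begin{equation}\label{eq:bump}
\langle dE(s)f,f\rangle\ge e(s,o)/4\gtrsim s^{\nu-1},\qquad s\le4N_0 .
\end{equation}
So $\|R(z)f\|_2\gtrsim\Theta(z)$ by \eqref{eq:theta}.

For $s\le4N_0$, the lower bound of Theorem \ref{thm:restriction} is \eqref{eq:bump}. For larger $s=\lambda$, let $\mu\to0$ in \eqref{eq:positive}. By Stone's formula, the same inequality holds for the kernel of $\lambda^{-1}dE(\lambda)$, with $D=1$. The same test functions and \eqref{eq:identities} then give the lower bound $\lambda^{2\delta(p)}$.

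It remains to see that admissibility is necessary, which is classical. Suppose $q<2$ and $\mu<(2/q-1)|\rho|$. The spherical transform of a $K$-invariant $L^q$ function is holomorphic in a tube containing the points $\zeta\rho/|\rho|$ with $|\Im\zeta|<(2/q-1)|\rho|$; see \cite{CS}. If $f\in C_c^\infty$ is $K$-invariant and $u=R(z)f\in L^q$, then $(\langle\xi,\xi\rangle-z^2)\hat u=\hat f$ in this tube. Hence $\hat f(z\rho/|\rho|)=0$. This is false when $f$ is close to a point mass at $o$. So $q\ge2$, and $p\le2$ by duality.

Finally, put $u(\Exp Y)=v(Y/t)$ in \eqref{eq:test} and let $t\to0$. This forces $a-b\le2/n$. If equality holds, it gives $\|v\|_q\lesssim\|\Delta_{\RR^n}v\|_p$ for all $v\in C_c^\infty(\RR^n)$. That inequality is well known to fail when $p=1$ or $q=\infty$.
\end{proof}

\section{Exponents close to $2$ on hyperbolic space}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
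Put $T_*=1/(\eps+\mu)$. Since $\lambda+\mu\approx|z|$, we must show that the norm is comparable to $\Lambda^{2\kappa\eps}T_*^2/(1+\lambda T_*)$.

We start with the upper bound. For $\frac1{2(n+1)}\le\eps\le\frac1{n+1}$, it follows from Corollary \ref{cor:dual} at the two endpoints and the Riesz--Thorin theorem. So let $\eps\le\frac1{2(n+1)}$. Interpolation gives, uniformly in $\eps$,
\[
\|S_0\|_{p\to p'}+\sum_{j\geq1,\ T_j\le1}\|S_j\|_{p\to p'}\lesssim\Lambda^{2n\eps-2}\sum_{j\ge0,\ T_j\le1}2^{j(1-(n+1)\eps)}\lesssim\Lambda^{2\kappa\eps-1}.
\]
This is acceptable because $(\eps+\mu)(\eps+|z|)\lesssim\Lambda$.

Now let $T=T_j>1$. On $\HH^n$, the kernel of $\sin(tP)/P$ is a constant multiple of $\chi_+^{-\kappa}(\cosh t-\cosh r)$; see \cite[Chapter 8, Section 5]{Ta}. We have
\[
\cosh t-\cosh r=(t-r)\,e^t\,\frac{(1-e^{-t-r})(1-e^{r-t})}{2(t-r)} .
\]
For $t\ge\max(r-1,1/2)$, the last factor is $\gtrsim1/(1+t)$ and has bounded $t$-derivatives. Hence $k_j(r)=\int\chi_+^{-\kappa}(t-r)e^{i\lambda t}g(t)\,dt$, where $g$ is supported in $[T/2,2T]$ and its derivatives are $O(e^{-cT})$. Cut $g$ into unit pieces and use \eqref{eq:osc} if $\lambda\ge1$, or the trivial bound if $\lambda\le1$. This gives $|k_j|\lesssim\Lambda^{\kappa-1}e^{-cT}$, with a smaller $c>0$.

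Interpolating with the $L^2$ bound from \eqref{eq:mult}, and using $(1+\lambda T)/T^2\le\Lambda$, we get
\[
\|S_j\|_{p\to p'}\lesssim\Lambda^{2\kappa\eps}\frac{T^2}{1+\lambda T}\,e^{-cT/T_*}.
\]
The function $T^2/(1+\lambda T)$ grows at least linearly and at most quadratically in $T$. So the dyadic sum is bounded by a constant times the value at $T=T_*$.

For the lower bound, use coordinates $(t,y)\in\RR\times\RR^{n-1}$ in which the metric is $dt^2+e^{-2t}dy^2$. The volume form is $e^{-2\kappa t}dt\,dy$, and $L(e^{\kappa t}v)=-e^{\kappa t}(\partial_t^2+e^{2t}\nabla_y^2)v$. Take
\[
u=e^{(\kappa+i\lambda)t}\,v_1(t/T_*)\,v_2(\Lambda^{1/2}y),
\]
with fixed bump functions $v_1,v_2$ and $v_1$ supported in $(-2,-1)$. Then
\[
|(L-z^2)u|\lesssim e^{\kappa t}\big(T_*^{-2}+\lambda T_*^{-1}+\mu|z|+\Lambda e^{-2T_*}\big)\lesssim e^{\kappa t}(\eps+\mu)(\eps+|z|).
\]
In the $L^p$ and $L^{p'}$ norms, the factor $e^{\kappa t}$ and the volume form combine into the weights $e^{\mp2\kappa\eps t}$. These are $\approx1$ on the support of $u$, which has Lebesgue measure $\approx T_*\Lambda^{-\kappa}$. So \eqref{eq:test} gives
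\[
\|R(z)\|_{p\to p'}\gtrsim\frac{(T_*\Lambda^{-\kappa})^{-2\eps}}{(\eps+\mu)(\eps+|z|)}.
\]
Since $T_*^{-2\eps}\ge\eps^{2\eps}\gtrsim1$, the proof is complete.
\end{proof}

\section{Eigenvalue bounds for Schr\"odinger operators with complex potentials}\label{sec:eigen}

Define $p$ by $\gamma+n/2=p/(2-p)$. Then $(p,p')$ is admissible and $H^1\subset L^{p'}$. For $V\in L^{\gamma+n/2}$, the operator $L+V$ is the m-sectorial operator associated with its quadratic form on $H^1$, as in \cite{F3,Ch}. Corollary \ref{cor:dual} says that
\begin{equation}\label{eq:M}
\|(L-\alpha)^{-1}\|_{p\to p'}^{-(\gamma+n/2)}\approx\mathcal M(\alpha),\qquad\alpha\notin[0,\infty).
\end{equation}

\subsection*{The bound}
This argument follows Frank \cite{F1} and Frank--Simon \cite{FS}. Let $0\ne u\in H^1$ solve $(L-\alpha)u=-Vu$. If $\alpha\notin[0,\infty)$, H\"older's inequality gives
\[
\|u\|_{p'}\le\|(L-\alpha)^{-1}\|_{p\to p'}\|V\|_{\gamma+n/2}\|u\|_{p'},
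\]
and \eqref{eq:M} gives the first assertion of Theorem \ref{thm:eigen}. If $\alpha\ge0$, consider
\[
u_t=(L-\alpha-it)^{-1}(L-\alpha)u=-(L-\alpha-it)^{-1}Vu .
\]
Since $L$ has no eigenvalues, $u_t\to u$ in $L^2$ as $t\downarrow0$. We conclude by Fatou's lemma and the continuity of $\mathcal M$.

\subsection*{Optimality}
By \eqref{eq:M}, the second assertion of Theorem \ref{thm:eigen} follows from the next proposition. The proof uses the fact that the norm of a compact complex symmetric operator is an antilinear eigenvalue. This goes back to Takagi, and it was applied to Schr\"odinger operators in \cite{PGP}.

\begin{proposition}
Let $\alpha\notin[0,\infty)$ and $R=(L-\alpha)^{-1}$. There is a bounded, compactly supported $V$ with $\|V\|_{\gamma+n/2}\le8/\|R\|_{p\to p'}$ such that $\alpha$ is an eigenvalue of $L+V$.
\end{proposition}

\begin{proof}
Choose $f,g\in C_c^\infty$ of norm $1$ in $L^p$ with $|\int g\,Rf|\ge\frac12\|R\|_{p\to p'}$. Put $W=(|f|+|g|)^{1-p/2}$. Then $\|W^2\|_{\gamma+n/2}\le2^{2-p}$, and $f/W$ and $g/W$ have $L^2$ norm at most $2^{p/2}$. Hence
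\[
\tau:=\|WRW\|_{2\to2}\ge2^{-p-1}\|R\|_{p\to p'}.
\]

The operator $Q=WRW$ is compact by Rellich's theorem, and its kernel is symmetric. So the antilinear map $\mathcal Q\phi=\overline{Q\phi}$ satisfies $\mathcal Q^2=Q^*Q$. Pick $\phi_0\ne0$ with $\mathcal Q^2\phi_0=\tau^2\phi_0$. Put $\phi=\mathcal Q\phi_0+\tau\phi_0$ if this is nonzero, and $\phi=i\phi_0$ otherwise. In both cases $Q\phi=\tau\bar\phi$.

The function $u=R(W\phi)\in H^2$ satisfies $Wu=\tau\bar\phi$, so $u\ne0$. Define $V=-\tau^{-1}W^2\phi/\bar\phi$ where $\phi\ne0$, and $V=0$ elsewhere. Then $Vu=-W\phi=-(L-\alpha)u$, and
\[
\|V\|_{\gamma+n/2}\le2^{2-p}/\tau\le8/\|R\|_{p\to p'}.\qedhere
\]
\end{proof}

\appendix

\section{The Hadamard parametrix}

The construction is Hadamard's. Control of the remainder for large times goes back to B\'erard \cite{Be}, and the version on symmetric spaces is in \cite[Appendix B]{AZ}. We include a proof of the form we need.

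\begin{proof}[Proof of Lemma \ref{lem:hadamard}]
Identify $T_oX$ with $\mathfrak p$ in the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $\nabla$ be the Euclidean gradient on $\mathfrak p$. On $K$-invariant functions, $-\Delta=\nabla^2+\nabla\log J\cdot\nabla$; see \cite[Chapter II, Section 3]{Hel}. So the unitary map $f\mapsto J^{1/2}f\circ\Exp$ carries $L$, acting on $K$-invariant functions, to
\[
-\nabla^2+\omega,\qquad\omega=\tfrac12\nabla^2\log J+\tfrac14|\nabla\log J|^2-|\rho|^2 .
\]

We claim that $\omega$ and all its derivatives are bounded. The operator $\operatorname{ad}Y$ on $\mathfrak g$ is symmetric and linear in $Y$, and
\[
\log J(Y)=\frac12\operatorname{tr}\log\frac{\sinh\operatorname{ad}Y}{\operatorname{ad}Y}=\sum_{k\ge1}\log\Big|\det\Big(1+\frac{i\operatorname{ad}Y}{\pi k}\Big)\Big| .
\]
The first expression shows that $\nabla\log J$ is bounded, because $\coth t-1/t$ is bounded. In the second, $\|(1+i\operatorname{ad}Y/\pi k)^{-1}\|\le1$. So the derivatives of order $l\ge2$ of the $k$-th term are $O(k^{-l})$, uniformly in $Y$. This proves the claim.

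Let $E_k$ be the forward Riesz distributions on $\RR\times\mathfrak p$, given for $t>0$ by $2^{-2k-1}\pi^{-\kappa}\chi_+^{k-\kappa}(t^2-|Y|^2)$. With $\Box=\partial_t^2-\nabla^2$, they satisfy
\[
\Box E_0=\delta_0,\qquad\Box E_k=kE_{k-1},\qquad-2\nabla E_k=YE_{k-1}\qquad(k\ge1);
\]
see \cite[Lemma 17.4.2]{Ho}. Define
\[
U_0=1,\qquad U_k(Y)=\int_0^1s^{k-1}\big((\nabla^2-\omega)U_{k-1}\big)(sY)\,ds .
\]
These functions are $K$-invariant and bounded, together with all their derivatives. They solve $(k+Y\cdot\nabla)U_k=(\nabla^2-\omega)U_{k-1}$. Therefore
\[
(\partial_t^2+L)\Big(J^{-1/2}\sum_{k=0}^{k_0}U_kE_k\Big)=\delta_0+F,\qquad F=J^{-1/2}E_{k_0}\,(\omega-\nabla^2)U_{k_0}.
\]
By uniqueness of the forward fundamental solution, the asserted formula holds with $u_k=2^{-2k-1}\pi^{-\kappa}U_k$ and
\[
\mathcal E(t)=-\int_0^t\frac{\sin sP}{P}\,F(t-s)\,ds .
\]

Choose $k_0>\kappa+2n+m$. Then $E_{k_0}$ is of class $C^{2n+m}$ and is supported in $|Y|\le t$, and its derivatives up to that order grow at most polynomially in $t$. The unitary equivalence above gives $\|(1+L)^n\partial_t^iF(t)\|_{L^2(X)}\lesssim(1+t)^C$ for $i\le m$. Since $\|\sin(sP)/P\|_{2\to2}\le s$, the same bound holds for $\mathcal E$, with a larger $C$. Finally, $\|v\|_\infty\lesssim\|(1+L)^nv\|_2$ by \eqref{eq:diag}.
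\end{proof}

\end{document}
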